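\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{A Residue Formula for Rank Two Parafermion Characters and Their False Modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
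Bringmann, Kaszian, Milas, and Nazaroglu decomposed the generic parafermion characters of type $A_2$ and $B_2$ into false theta functions, wrote the rank two pieces as iterated Eichler-type integrals, and found their modular transformations. We give a short, self-contained proof of this theorem, including all of its explicit formulas. Both characters are read off from a single residue formula, obtained by shifting a contour and averaging over the Weyl group. This replaces the Appell--Lerch expansions and the recombination of partial theta series in the original proof.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Inserting sign functions into the theta series of a positive definite lattice produces a \emph{false theta function}. Such series are in general not modular, but they occur naturally in representation theory and in quantum topology, and their failure of modularity can be described exactly. In rank one, Bringmann and Nazaroglu \cite{BN} did this with completions depending on two points of the upper half-plane $\IH$. Bringmann, Kaszian, Milas, and Nazaroglu treated rank two in \cite{BKMN} by means of iterated integrals, building on the double error functions of \cite{ABMP}. They constructed completions in every rank in \cite{BKMN2}.

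The principal examples in \cite{BKMN} come from parafermion vertex algebras at generic level. For a root system $\Delta$ with positive roots $\Delta_+$, the character of this algebra is a power of $q:=e^{2\pi i\tau}$ times the constant term
\begin{equation}\label{eq:chi}
\chi_\Delta(\tau):=\operatorname{CT}_{[\bm\zeta]}\prod_{\alpha\in\Delta_+}\frac{1}{(\bm\zeta^{\alpha}q)_\infty(\bm\zeta^{-\alpha}q)_\infty}.
\end{equation}
Here $(x)_\infty:=\prod_{j\geq0}(1-xq^j)$, and the product is expanded for $|q|<|\bm\zeta^\alpha|<|q|^{-1}$. Our goal is a simpler proof of the following result, which is \cite[Theorem 1.1]{BKMN}.

\begin{thm}\label{thm:main}
The characters $\chi_{A_2}$ and $\chi_{B_2}$ are linear combinations of $1$ and of false theta functions of rank one and two, whose coefficients are (quasi-)modular forms times powers of $q$. The rank two pieces are iterated holomorphic Eichler-type integrals, and letting the endpoint of these integrals vary gives modular completions.
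\end{thm}

The precise statements are Propositions \ref{prop:A}, \ref{prop:Aint}, \ref{prop:Amod}, \ref{prop:B}, \ref{prop:Bint}, and \ref{prop:Bmod}. They correspond, in this order, to the six propositions which make the theorem precise in \cite{BKMN}. The separate applications to Schur indices and $\hat Z$-invariants in that paper are not considered here.

Most of the difficulty lies in evaluating \eqref{eq:chi}, a step which the general theory of completions in \cite{BKMN2} does not address. In \cite{BKMN} it is done with three Appell--Lerch expansions and three of their degenerations. These give the Fourier coefficients of a meromorphic Jacobi form as partial theta series, which are then recombined by shifting indices. For $B_2$ there are eight coefficients with twelve double series each, and most of the recombination is left to the reader.

We apply the Weyl group to the contour instead. The character then becomes the sum of the integrals of one function over $|W|$ tori, one for each Weyl chamber. Each integral is a signed sum of the same residues, so only the signs have to be added up. The result is Proposition \ref{prop:res}, which covers both root systems and has the sign functions of the false theta series already in place. It remains to compute residues of explicit functions of one variable, two for $A_2$ and three for $B_2$.

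The method has several antecedents. In one variable, Fourier coefficients of negative index Jacobi forms were expressed through their poles by Bringmann, Creutzig, and Rolen \cite{BCR} and, in general, by Bringmann, Rolen, and Zwegers \cite{BRZ}. Lemma \ref{lem:one} is a symmetric form of their formula. The dependence of such coefficients on the contour is the wall-crossing of \cite{DMZ}, and iterated residues are a standard tool for constant terms of rational functions \cite{SV}. A related two-variable Jacobi form was treated by series expansions in \cite{BKMZ}. For the integral representations we follow the strategy of \cite{BKMN}, and we prove everything that is needed.

The paper is organized as follows. Section \ref{sec:pre} lists the classical facts that we use. Section \ref{sec:sign} treats sign functions and iterated integrals, and Section \ref{sec:res} contains the residue formula. We specialize to $A_2$ in Section \ref{sec:A} and to $B_2$ in Section \ref{sec:B}. Section \ref{sec:end} contains some closing comments.

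\section{Preliminaries}\label{sec:pre}

Let $\eta:=q^{\frac1{24}}(q)_\infty$, with multiplier $\nu_\eta$, and let $E_2:=1-24\sum_{n\geq1}\frac{q^n}{(1-q^n)^2}$. Then $\nu_\eta^2$ is the character of $\SL_2(\Z)$ taking the values $e^{\frac{\pi i}6}$ at $\pmat{1&1\\0&1}$ and $-i$ at $\pmat{0&-1\\1&0}$, and
\begin{equation}\label{eq:E2}
E_2\left(-\tfrac1\tau\right)=\tau^2E_2(\tau)+\tfrac{6\tau}{\pi i}.
\end{equation}
We set $\sgn(0):=0$, and we write $\delta_C$ for the indicator of a condition $C$.

Put $t:=2\pi i\tau$ and $L:=\Z t+2\pi i\Z$. We normalize the Jacobi theta function $\vartheta(z)=\vartheta(z;\tau)$ by
\[
\theta(x):=\left(e^{\frac x2}-e^{-\frac x2}\right)\frac{(e^xq)_\infty(e^{-x}q)_\infty}{(q)_\infty^2}=\frac{\vartheta\left(\frac{x}{2\pi i}\right)}{i\eta^3}.
\]
The product shows that $\theta$ is odd, that its zeros are simple and form the lattice $L$, and that
\begin{equation}\label{eq:theta}
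\theta(x+mt+2\pi i\ell)=(-1)^{m+\ell}q^{-\frac{m^2}2}e^{-mx}\theta(x)\quad(m,\ell\in\Z),\qquad
\theta(x)=x+\frac{E_2}{24}x^3+O\left(x^5\right).
\end{equation}

We also need three column vectors of unary theta functions,
\begin{gather*}
\bm e:=\Bigg(\sum_{k\in\Z}q^{k^2},\ \sum_{k\in\Z+\frac12}q^{k^2}\Bigg)^T,\qquad
\bm f:=\Bigg(\sum_{k\in\Z+\frac16}kq^{3k^2},\ \sum_{k\in\Z+\frac13}kq^{3k^2}\Bigg)^T,\\
\bm g:=\Bigg(\sum_{k\in\Z+\frac16}(-1)^{k-\frac16}kq^{\frac{3k^2}2},\ \sum_{k\in\Z+\frac12}(-1)^{k-\frac12}kq^{\frac{3k^2}2}\Bigg)^T.
\end{gather*}
Modulo $1$, the exponents of $q$ in their components are $(0,\frac14)$, $(\frac1{12},\frac13)$, and $(\frac1{24},\frac38)$, respectively. Poisson summation gives the classical inversion formulas
\begin{equation}\label{eq:inv}
\bm e\left(-\tfrac1\tau\right)=(-i\tau)^{\frac12}U\bm e(\tau),\quad
\bm f\left(-\tfrac1\tau\right)=(-i\tau)^{\frac32}U\bm f(\tau),\quad
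\bm g\left(-\tfrac1\tau\right)=(-i\tau)^{\frac32}V\bm g(\tau),
\end{equation}
where $U:=\frac1{\sqrt2}\pmat{1&1\\1&-1}$ and $V:=\frac1{\sqrt3}\pmat{1&1\\2&-1}$ both have determinant $-1$.

\section{Sign Functions and Iterated Integrals}\label{sec:sign}

For $F$ holomorphic on $\IH^2$ and $k\in\{1,3\}$, let
\[
I_k[F](\tau,w):=\int_\tau^w\int_\tau^{w_1}\frac{F(w_1,w_2)}{\sqrt{i(w_1-\tau)}\,(i(w_2-\tau))^{\frac k2}}\,dw_2\,dw_1,
\]
taken along the hyperbolic geodesic with principal branches. We write $I_k[F](\tau)$ for the limit as $w\to\tau+i\infty$ vertically. For $k=3$ we require $F(w,w)=0$ for all $w$, and we regularize as in \cite{BKMN}: the inner integral is started at $\mathfrak z$, the term $2iF(w_1,\tau)/\sqrt{i(\mathfrak z-\tau)}$ is added, and $\mathfrak z\to\tau$.

The substitution $\sqrt{i(w_j-\tau)}=is_j$ removes the square roots. It gives $w_j=\tau+is_j^2$, with $s_j$ in the star-shaped domain $\Omega_\tau:=\{s\in\C:\tau+is^2\in\IH\}$, and
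\begin{equation}\label{eq:Is}
I_k[F]\left(\tau,\tau+is^2\right)=4\int_0^s\int^{s_1}\frac{F(w_1,w_2)}{(is_2)^{k-1}}\,ds_2\,ds_1.
\end{equation}
Here the inner integral is the value at $s_1$ of the unique \emph{odd} meromorphic primitive of the even integrand. Indeed, the regularization removes exactly the polar part of this primitive at the lower endpoint, and what is left vanishes at $0$.

\begin{lem}\label{lem:I}
\textup{(1)} If $F$ vanishes on the diagonal, then $I_3[F]=4\pi I_1[D_2F]$, where $D_2:=\frac1{2\pi i}\frac{\partial}{\partial w_2}$.

\noindent\textup{(2)} For $M=\pmat{*&*\\c&d}\in\SL_2(\Z)$, we have
\[
I_k[F](M\tau,Mw)=(c\tau+d)^{\frac{k+1}2}\,I_k\left[\frac{F(Mw_1,Mw_2)}{(cw_1+d)^{\frac32}(cw_2+d)^{2-\frac k2}}\right](\tau,w).
\]
\end{lem}

\begin{proof}
(1) The odd primitive of $F/(is_2)^2$ is $F/s_2+4\pi\int_0^{s_2}D_2F$, and its first term vanishes at $s_2=s_1$. In particular, \eqref{eq:Is} is an even holomorphic function of $s\in\Omega_\tau$ for both values of $k$.

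(2) Since $Mw-M\tau=\frac{w-\tau}{(cw+d)(c\tau+d)}$, the map $w\mapsto Mw$ lifts to the biholomorphic map $\Omega_\tau\to\Omega_{M\tau}$ given by $s\mapsto s':=s(cw+d)^{-\frac12}(c\tau+d)^{-\frac12}$. This map is odd, so it pulls odd primitives back to odd primitives. We may therefore substitute in both integrals, using
\[
\frac{d(Mw)}{(is')^k}=(c\tau+d)^{\frac k2}(cw+d)^{\frac k2-2}\frac{dw}{(is)^k}.\qedhere
\]
\end{proof}

Now let $Q$ be a positive definite quadratic form on $\R^2$. For a linear form $\alpha\neq0$, let $(u_\alpha,v_\alpha)$ be the positively oriented linear coordinates such that $Q=u_\alpha^2+v_\alpha^2$ and $u_\alpha$ is a positive multiple of $\alpha$. Put
\[
\sigma_\alpha:=\frac2\pi\arctan\left(\frac{v_\alpha}{u_\alpha}\right),
\]
with $\sigma_\alpha:=0$ where $u_\alpha=0$, and let $q_j:=e^{2\pi iw_j}$. The next statement is \cite[Lemma 3.1]{BKMN} in geometric form.

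\begin{lem}\label{lem:sign}
Suppose that $u_\beta=u_\alpha\cos\varphi+v_\alpha\sin\varphi$ with $0<\varphi<\pi$. On $\R^2\setminus\{\bm0\}$, we have
\[
\sgn(\alpha)\sgn(\beta)-\left(1-\tfrac{2\varphi}\pi\right)=\sigma_\alpha-\sigma_\beta,\qquad
\sigma_\alpha\,q^{Q}=I_1\left[2u_\alpha v_\alpha\,q_1^{u_\alpha^2}q_2^{v_\alpha^2}\right](\tau).
\]
The second identity may be summed under the integral over any shifted lattice, with polynomially bounded coefficients.
\end{lem}

\begin{proof}
Both sides of the first identity are even, and on the lines $\alpha=0$ and $\beta=0$ they are the means of their one-sided limits. So consider a point with $\alpha>0$ and $\beta\neq0$, and let $\psi=\frac\pi2\sigma_\alpha$ be its polar angle. Then $\frac\pi2\sigma_\beta$ equals $\psi-\varphi$ if $\beta>0$ and $\psi-\varphi+\pi$ if $\beta<0$, as required.

Both sides of the second identity are odd in $u_\alpha$ and in $v_\alpha$, so assume that these are positive. By \eqref{eq:Is} and a rescaling, the right-hand side is $8q^Q$ times the integral of $e^{-2\pi(s_1^2+s_2^2)}$ over a sector of angle $\psi$. This integral is $\frac{\psi}{4\pi}$. The same computation bounds the integral of the absolute value by $|q|^Q$, which justifies summation.
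\end{proof}

\begin{rem}
Summing Lemma \ref{lem:sign} over the nonzero points of a shifted lattice gives the integral representation of a general rank two false theta function in \cite[Proposition 3.2]{BKMN}.
\end{rem}

\section{A Residue Formula for the Constant Term}\label{sec:res}

We start in one variable. The \emph{height} of $x\in\C$ is $\hgt(x):=\operatorname{Re}(x)/\operatorname{Re}(t)$. For vectors it is taken componentwise.

\begin{lem}\label{lem:one}
Let $f$ be meromorphic on $\C/2\pi i\Z$ with $f(x+t)=Ce^{Nx}f(x)$, where $C\neq0$ and $N\geq1$. If $f$ has no pole of height $\xi$, then
\[
\int_0^1f(\xi t+2\pi is)\,ds=\frac12\sum_{p}\sgn(\hgt(p)-\xi)\Res_{x=p}f(x),\qquad \sum_p\Res_{x=p}f(x)=0.
\]
\end{lem}

\begin{proof}
Away from the poles, $f(x+kt)=C^kq^{\frac{Nk(k-1)}2}e^{Nkx}f(x)$ decays like a Gaussian in $k\in\Z$. Move the contour to height $\xi+k$ and let $k\to\pm\infty$. This shows that the integral equals the sum of the residues of height greater than $\xi$, and also minus the sum of the other residues.
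\end{proof}

We regard roots as linear forms in $\bm z=(x,y)$. For both root systems, the positive roots are
\[
\beta(\bm z):=y\qquad\text{and}\qquad\alpha_j(\bm z):=x+jy\quad(j\in J),
\]
with $J$ as in the table below. Define
\[
B(\bm n,\bm z):=\sum_{\alpha\in\Delta_+}\alpha(\bm n)\alpha(\bm z),\qquad Q(\bm n):=\tfrac12B(\bm n,\bm n),\qquad \rho:=\tfrac12\sum_{\alpha\in\Delta_+}\alpha=B(\bm\mu,\cdot\,).
\]
The Weyl group $W$ preserves $\Z^2$ and $Q$. Let $\kappa_j:=1-\frac{2\varphi_j}{\pi}$, where $\varphi_j$ is the angle from $\alpha_j$ to $\beta$ as in Lemma \ref{lem:sign}. Writing $\bm n=(a,b)$ from now on, we have the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&J&(\kappa_j)_{j\in J}&Q(\bm n)&\bm\mu&|W|\\\hline
A_2&\{0,1\}&\left(-\frac13,\frac13\right)&a^2+ab+b^2&\left(\frac13,\frac13\right)&6\\
B_2&\{-1,0,1\}&\left(-\frac12,0,\frac12\right)&\frac32\left(a^2+b^2\right)&\left(\frac12,\frac16\right)&8
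\end{array}
\]
The product $\sgn(\alpha_j)\sgn(\beta)$ is negative on two sectors of angle $\varphi_j$. Hence the function
\[
S_j:=\sgn(\alpha_j)\sgn(\beta)-\kappa_j
\]
has average zero over the Weyl chambers.

For $\bm n=\bm m+\bm\mu$ with $\bm m\in\Z^2$, put
\[
T_{\bm n}(\bm z):=\frac{e^{B(\bm n,\bm z)}}{\prod_{\alpha\in\Delta_+}\theta(\alpha(\bm z))},\qquad T:=T_{\bm\mu},\qquad\e(\bm n):=(-1)^{2\rho(\bm m)}.
\]
By \eqref{eq:theta}, these functions are $2\pi i\Z^2$-periodic in $\bm z$ and satisfy
\begin{align}
T(\bm z+\bm mt)&=\e(\bm n)q^{Q(\bm n)-Q(\bm\mu)}T_{\bm n}(\bm z),\label{eq:shift}\\
\Res_{x=-jy}T_{\bm n}(x,y)&=\frac{e^{B(\bm n,(-j,1))y}}{\theta(y)\prod_{l\in J\setminus\{j\}}\theta((l-j)y)}.\label{eq:first}
\end{align}
For $\bm p\in\C^2/2\pi i\Z^2$, define the iterated residue
\[
R_j(\bm p):=\Res_{y=0}\,\Res_{x=-jy}T(\bm p+(x,y)).
\]
It vanishes unless $\alpha_j$ and a second positive root both take values in $L$ at $\bm p$. For $A_2$ this forces $\bm p\in L^2$, and for $B_2$ it forces $\bm p\in L^2+(\lambda,\lambda)$ with $2\lambda\in L$. By \eqref{eq:shift}, the residues decay like a Gaussian in $\hgt(\bm p)$, so all sums below converge absolutely.

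\begin{prop}\label{prop:res}
For $\Delta$ of type $A_2$ or $B_2$, we have
\[
(q)_\infty^{2|\Delta_+|}\chi_\Delta=\frac{|W|}4\sum_{\hgt(\bm p)\neq\bm0}\ \sum_{j\in J}S_j(\hgt(\bm p))R_j(\bm p).
\]
\end{prop}

\begin{proof}
Let $\bm\xi\in\R^2$ satisfy $0<|\alpha(\bm\xi)|<\frac12$ for all roots $\alpha$. Denote by $\langle\,\cdot\,\rangle_{\bm\xi}$ the mean value over the torus $\bm\xi t+2\pi i(\R/\Z)^2$. An element $\gamma\in W$ multiplies the denominator of $T$ by $\det(\gamma)$. So Weyl's denominator formula $\prod_{\alpha\in\Delta_+}(e^{\frac\alpha2}-e^{-\frac\alpha2})=\sum_{\gamma\in W}\det(\gamma)e^{\rho\circ\gamma}$ gives
\begin{equation}\label{eq:weyl}
(q)_\infty^{2|\Delta_+|}\chi_\Delta=\Bigg\langle\prod_{\alpha\in\Delta_+}\frac{e^{\frac\alpha2}-e^{-\frac\alpha2}}{\theta(\alpha)}\Bigg\rangle_{\bm\xi}=\sum_{\gamma\in W}\langle T\circ\gamma\rangle_{\bm\xi}=\sum_{\gamma\in W}\langle T\rangle_{\gamma\bm\xi}.
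\end{equation}

We compute $\langle T\rangle_{\bm\xi}$ by using Lemma \ref{lem:one} twice. For fixed $y$ of height $\xi_2$, the poles in $x$ are the distinct points $kt-jy$ with $k\in\Z$ and $j\in J$. The mean value in $x$ is therefore
\[
\frac12\sum_{j,k}\sgn(k-\alpha_j(\bm\xi))\Res_{x=kt-jy}T(x,y).
\]
By \eqref{eq:shift} and \eqref{eq:first}, this series converges uniformly on the $y$-contour, and each residue is a function of $y$ to which Lemma \ref{lem:one} applies. The residue of this function at $y_0$ is $R_j(\bm p)$ with $\bm p=(kt-jy_0,y_0)$, and $\alpha_j(\hgt(\bm p))=k$. For fixed $j$ and $k$ these numbers sum to zero, so we may subtract the constant $\kappa_j$ from their coefficients. Thus
\[
\langle T\rangle_{\bm\xi}=\frac14\sum_{\bm p}\sum_{j\in J}S_j(\hgt(\bm p)-\bm\xi)R_j(\bm p).
\]

By \eqref{eq:weyl}, it remains to average $S_j(\bm\nu-\gamma\bm\xi)$ over $\gamma\in W$, where $\bm\nu=\hgt(\bm p)\in\frac12\Z^2$. If $\alpha(\bm\nu)\neq0$, then $\sgn(\alpha(\bm\nu-\gamma\bm\xi))=\sgn(\alpha(\bm\nu))$ for all $\gamma$. If $\alpha(\bm\nu)=0$, then this sign has average zero. At most one of $\alpha_j$ and $\beta$ vanishes at a point $\bm\nu\neq\bm0$, so there the average is $S_j(\bm\nu)$. For $\bm\nu=\bm0$ we get the average of $S_j$ over the chambers, which is zero.
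\end{proof}

The points of $L^2$ can be handled for both root systems at once. Let $r_j(\bm n)$ be the residue of \eqref{eq:first} at $y=0$, which is a polynomial in $\bm n$. Here and below, sums over $\bm n$ run through $\Z^2+\bm\mu$. We define a double series and, for each positive root, a series along a line through $\bm\mu$:
\begin{gather*}
\Sigma:=\sum_{\bm n}\e(\bm n)\sum_{j\in J}S_j(\bm n)r_j(\bm n)q^{Q(\bm n)},\\
\Sigma_j:=\sum_{\alpha_j(\bm n-\bm\mu)=0}\e(\bm n)\sgn(b)r_j(\bm n)q^{Q(\bm n)},\qquad
\Sigma_\beta:=\sum_{\beta(\bm n-\bm\mu)=0}\e(\bm n)\sgn(a)\sum_{j\in J}r_j(\bm n)q^{Q(\bm n)}.
\end{gather*}

\begin{cor}\label{cor:lattice}
The points $\bm p\in L^2$ contribute to the right-hand side of Proposition \ref{prop:res} the amount
\[
\frac{|W|}4\Bigg(q^{-Q(\bm\mu)}\bigg(\Sigma-\Sigma_\beta-\sum_{j\in J}\Sigma_j\bigg)+\sum_{j\in J}(1+\kappa_j)r_j(\bm\mu)\Bigg).
\]
\end{cor}

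\begin{proof}
By \eqref{eq:shift}, we have $R_j(\bm mt)=\e(\bm n)r_j(\bm n)q^{Q(\bm n)-Q(\bm\mu)}$. Every positive root satisfies $0<\alpha(\bm\mu)<1$, so $\sgn(\alpha(\bm m))=\sgn(\alpha(\bm n))-\delta_{\alpha(\bm m)=0}$. For the same reason, $\sgn(\alpha_j(\bm n))=\sgn(a)$ if $\beta(\bm m)=0$. Multiplying out, we obtain
\[
\delta_{\bm m\neq\bm0}S_j(\bm m)=S_j(\bm n)-\delta_{\beta(\bm m)=0}\sgn(a)-\delta_{\alpha_j(\bm m)=0}\sgn(b)+(1+\kappa_j)\delta_{\bm m=\bm0}.\qedhere
\]
\end{proof}

\section{The Parafermionic Character of Type $A_2$}\label{sec:A}

\subsection{Decomposition into false theta functions}
In this section $\bm n\in\Z^2+(\frac13,\frac13)$ and $\e=1$. Let
\[
\Psi(\tau):=\sum_{\bm n}\sgn(a)\sgn(b)\,a\,q^{a^2+ab+b^2}.
\]
Permutations of $a$, $b$, and $-a-b$ preserve $Q$ and the range of summation. Since these three forms add up to zero, it follows that
\begin{equation}\label{eq:linear}
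\sum_{\bm n}aq^{Q(\bm n)}=\sum_{\bm n}bq^{Q(\bm n)}=0.
\end{equation}

\begin{prop}\label{prop:A}
We have
\[
(q)_\infty^6\chi_{A_2}=1+3\sum_{k\in\Z}|k|q^{k^2}-6q^{-\frac14}\sum_{k\in\Z+\frac12}|k|q^{k^2}+9q^{-\frac13}\Psi.
\]
\end{prop}

\begin{proof}
Only points of $L^2$ contribute, so we evaluate the expression in Corollary \ref{cor:lattice}. The functions \eqref{eq:first} are $e^{(a+2b)y}/\theta(y)^2$ and $-e^{(b-a)y}/\theta(y)^2$. Hence $r_0=a+2b$ and $r_1=a-b$, and $\sum_j(1+\kappa_j)r_j(\bm\mu)=\frac23$.

By \eqref{eq:linear}, the constants $\kappa_j$ drop out of $\Sigma$. The substitution $a\mapsto-a-b$ turns the term $j=1$ into the term $j=0$, and so
\[
\Sigma=2\sum_{\bm n}\sgn(a)\sgn(b)(a+2b)q^{Q(\bm n)}=6\Psi.
\]
In $\Sigma_\beta$, $\Sigma_0$, and $\Sigma_1$ we put $k=a+\frac16$, $k=b+\frac16$, and $k=b-\frac13$, respectively. This gives
\[
\Sigma_\beta=\Sigma_0=2q^{\frac1{12}}\sum_{k\in\Z+\frac12}|k|q^{k^2},\qquad\Sigma_1=-2q^{\frac13}\sum_{k\in\Z}|k|q^{k^2}.
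\]
The claim follows, since $\frac{|W|}4=\frac32$ and $Q(\bm\mu)=\frac13$.
\end{proof}

\subsection{Modular properties}
Define
\[
h(w_1,w_2):=\det(\bm f(w_1),\bm e(w_2)),\qquad\wh\Psi(\tau,w):=\frac{\sqrt3}{2\pi}I_3[h](\tau,w).
\]
The coordinates attached to $\alpha_0$ are $u=\frac{\sqrt3}2a$ and $v=b+\frac a2$. Separating the cases $\frac a2\in\Z+\frac16$ and $\frac a2\in\Z-\frac13$ shows that
\begin{equation}\label{eq:h}
h(w_1,w_2)=\frac12\sum_{\bm n}a\,q_1^{u^2}q_2^{v^2}.
\end{equation}
In particular, $h$ vanishes on the diagonal by \eqref{eq:linear}.

\begin{prop}\label{prop:Aint}
We have $\Psi(\tau)=\frac{\sqrt3}{2\pi}I_3[h](\tau)=\lim_{w\to\tau+i\infty}\wh\Psi(\tau,w)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sign} and \eqref{eq:linear},
\[
\Psi=\sum_{\bm n}a(\sigma_{\alpha_0}-\sigma_\beta)q^Q=\sum_{\bm n}(a+b)\sigma_{\alpha_0}q^Q=\sum_{\bm n}v\sigma_{\alpha_0}q^Q.
\]
The second step uses that interchanging $a$ and $b$ turns $\sigma_\beta$ into $-\sigma_{\alpha_0}$. The third uses that $a\sigma_{\alpha_0}$ changes sign under $b\mapsto-a-b$. By Lemma \ref{lem:sign} and \eqref{eq:h}, the last sum is $2\sqrt3\,I_1[D_2h](\tau)$. Now apply Lemma \ref{lem:I} (1).
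\end{proof}

\begin{prop}\label{prop:Amod}
For $M=\pmat{*&*\\c&d}\in\SL_2(\Z)$, we have $\wh\Psi(M\tau,Mw)=\nu_\eta(M)^8(c\tau+d)^2\,\wh\Psi(\tau,w)$.
\end{prop}

\begin{proof}
By Section \ref{sec:pre}, we have $h(w_1+1,w_2+1)=e^{\frac{2\pi i}3}h(w_1,w_2)$ and $h(-\frac1{w_1},-\frac1{w_2})=w_1^{\frac32}w_2^{\frac12}h(w_1,w_2)$. Lemma \ref{lem:I} (2) then gives the claim for the two generators of $\SL_2(\Z)$.
\end{proof}

\section{The Parafermionic Character of Type $B_2$}\label{sec:B}

\subsection{Decomposition into false theta functions}
Now $\bm n\in\Z^2+(\frac12,\frac16)$ and $\e(\bm n)=(-1)^{a+b-\frac23}$. We also use the coordinates $n_\pm:=\frac{a\pm b}2$, in which $Q=3n_-^2+3n_+^2$. The pair $(n_-,n_+)$ runs through
\begin{equation}\label{eq:cosets}
\Z^2+\left(\tfrac16,\tfrac13\right)\quad(\text{where }\e=1)\qquad\text{and}\qquad\Z^2-\left(\tfrac13,\tfrac16\right)\quad(\text{where }\e=-1).
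\end{equation}
The main rank two function is $\Phi(\tau):=\sum_{\bm n}\e(\bm n)K(\bm n)q^{Q(\bm n)}$, where
\[
K(\bm n):=\sgn(a+b)(\sgn(b)-\sgn(a))\left((a-b)^2-\frac{E_2}{18}\right)+\sgn(a)\sgn(b)\left(a^2-b^2\right).
\]
The rank one functions are
\begin{gather*}
\phi_r:=\sum_{k\in\Z+\frac r6}\sgn(k)q^{3k^2},\qquad X_r:=q^{-\frac{r^2}{12}}\phi_r\qquad(r\in\{1,2\}),\\
\omega_0:=\sum_{k\in\Z+\frac12}(-1)^{k-\frac12}\sgn(k)q^{\frac{3k^2}2},\qquad
\omega_1:=\sum_{k\in\Z+\frac16}(-1)^{k-\frac16}\sgn(k)q^{\frac{3k^2}2}.
\end{gather*}
Finally, let $\DD:=q\frac{d}{dq}-\frac{E_2}{24}$ and
\[
Z_{0,1}:=X_1X_2+(X_1-1)(X_2-1),\qquad Z_{1,\ell}:=X_2(X_2-1)-(-1)^{\ell}q^{-\frac12}X_1(X_1-1).
\]

\begin{prop}\label{prop:B}
We have
\begin{align*}
(q)_\infty^8\chi_{B_2}={}&\frac92q^{-\frac5{12}}\Phi+6q^{-\frac1{24}}\DD\omega_1-6q^{-\frac38}\DD\omega_0+6q^{-\frac1{12}}\DD\phi_1-6q^{-\frac13}\DD\phi_2+\frac{E_2+2}4\\
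&+\sum_{\bm\ell\in\{0,1\}^2\setminus\{\bm0\}}\frac{\eta^6}{\vartheta\left(\frac{\ell_1\tau+\ell_2}2\right)^2}Z_{\bm\ell}.
\end{align*}
\end{prop}

\begin{rem}
This is \cite[Proposition 6.1]{BKMN}. The series $\Phi$ is written there in the variables $(n_1,n_2)=(-a-b,b)$. The three further rank two series in that formula, split according to the parity of $n_1-\frac13$, are $\Lambda_{0,1}=2\phi_1\phi_2$, $\Lambda_{1,0}=\phi_2^2-\phi_1^2$, and $\Lambda_{1,1}=-\phi_1^2-\phi_2^2$. After multiplying out the $Z_{\bm\ell}$, the two formulas agree term by term.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:B}]
We show that the points of $L^2$ give the first line and that the remaining points give the second. For $j=-1,0,1$, the functions \eqref{eq:first} are
\begin{equation}\label{eq:three}
\frac{e^{6n_+y}}{\theta(y)^2\theta(2y)},\qquad-\frac{e^{3by}}{\theta(y)^3},\qquad\frac{e^{-6n_-y}}{\theta(y)^2\theta(2y)}.
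\end{equation}
Put $P(x):=3x-\frac{E_2}8$, so that $P(x)q^x=3\DD q^x$. The expansion in \eqref{eq:theta} yields
\begin{equation}\label{eq:r}
r_{-1}=P\left(3n_+^2\right),\qquad r_0=-P\left(\tfrac32b^2\right),\qquad r_1=P\left(3n_-^2\right),\qquad\sum_jr_j=P\left(\tfrac32a^2\right).
\end{equation}

\emph{The double series.} The reflection $a\mapsto-a$ preserves $Q$ and the range of summation, and it changes the sign of $\e$. So only the part of $K$ that is odd in $a$ contributes to $\Phi$. The function $\sum_jS_jr_j$ is odd in $a$, because the reflection sends $S_j$ to $-S_{-j}$ and $r_j$ to $r_{-j}$. For $a,b>0$, this function and the odd part of $\frac94K$ are both equal to
\[
\sgn(a-b)P\left(3n_+^2\right)+\tfrac94\left(a^2-b^2\right).
\]
Both are invariant under $\bm n\mapsto-\bm n$, so they agree in all four quadrants. Hence $\Sigma=\frac94\Phi$.

\emph{The four lines.} The sums $\Sigma_\beta$, $\Sigma_0$, $\Sigma_{-1}$, and $\Sigma_1$ run along $b=\frac16$, $a=\frac12$, $n_-=\frac16$, and $n_+=\frac13$, respectively. On the third line $\sgn(b)=\sgn(n_+)$. On the fourth line $\sgn(b)=-\sgn(n_-)+2\delta_{\bm n=\bm\mu}$. Thus \eqref{eq:r} gives
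\[
\Sigma_\beta=3q^{\frac1{24}}\DD\omega_0,\quad
\Sigma_0=-3q^{\frac38}\DD\omega_1,\quad
\Sigma_{-1}=3q^{\frac1{12}}\DD\phi_2,\quad
\Sigma_1=-3q^{\frac13}\DD\phi_1+2P\left(\tfrac1{12}\right)q^{\frac5{12}}.
\]
We insert these into Corollary \ref{cor:lattice}, with $\frac{|W|}4=2$ and $Q(\bm\mu)=\frac5{12}$. This produces the first line of the proposition, since the terms without a false theta function add up to
\[
2\left(-2P\left(\tfrac1{12}\right)+\tfrac12P\left(\tfrac13\right)-P\left(\tfrac1{24}\right)+\tfrac32P\left(\tfrac1{12}\right)\right)=\frac{E_2+2}4.
\]

\emph{The half-periods.} Let $\bm p=\bm mt+(\lambda,\lambda)$, where $\lambda=\frac12(\ell_1t+2\pi i\ell_2)$ with $\bm\ell\in\{0,1\}^2\setminus\{\bm0\}$. Near the origin, $T(\bm p+(x,y))$ is a holomorphic function divided by $(x-y)(x+y)$. Hence $R_0(\bm p)=0$ and $R_1(\bm p)=-R_{-1}(\bm p)$. Moreover, $S_{-1}-S_1=\sgn(\alpha_{-1})\sgn(\alpha_1)$ away from $\bm0$, since by Lemma \ref{lem:sign} both sides equal $\sigma_{\alpha_{-1}}-\sigma_{\alpha_1}$. With $\bm n=\bm m+\bm\mu$, $k_1:=n_-$, and $k_2:=n_++\frac{\ell_1}2$, the point $\bm p$ therefore contributes
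\[
2\sgn\left(k_1-\tfrac16\right)\sgn\left(k_2-\tfrac13\right)R_{-1}(\bm p)
\]
to Proposition \ref{prop:res}. This is also correct if $\hgt(\bm p)=\bm0$, when it vanishes.

By \eqref{eq:shift}, we find $R_{-1}(\bm p)$ from the residue at $\lambda$ of the first function in \eqref{eq:three}. Using $\theta'(2\lambda)=(-1)^{\ell_1+\ell_2}q^{-\frac{\ell_1}2}$ and $e^{6n_+\lambda}=\e^{\ell_2}q^{3\ell_1n_+}$, we get
\[
2R_{-1}(\bm p)=\frac{\e\,q^{Q(\bm n)-\frac5{12}}e^{6n_+\lambda}}{\theta(\lambda)^2\theta'(2\lambda)}
=\frac{\eta^6}{\vartheta\left(\frac{\ell_1\tau+\ell_2}2\right)^2}\,(-1)^{1+\ell_1+\ell_2}q^{-\frac5{12}-\frac{\ell_1}4}\,\e^{1+\ell_2}q^{3k_1^2+3k_2^2}.
\]
On each of the two cosets \eqref{eq:cosets}, the sum over $\bm m$ now factors. The possible factors are
\begin{align*}
\sum_{k_1\in\Z+\frac16}\sgn\left(k_1-\tfrac16\right)q^{3k_1^2}&=q^{\frac1{12}}(X_1-1),&
\sum_{k_2\in\Z+\frac13}\sgn\left(k_2-\tfrac13\right)q^{3k_2^2}&=q^{\frac13}(X_2-1),\\
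\sum_{k_1\in\Z-\frac13}\sgn\left(k_1-\tfrac16\right)q^{3k_1^2}&=-q^{\frac13}X_2,&
\sum_{k_2\in\Z-\frac16}\sgn\left(k_2-\tfrac13\right)q^{3k_2^2}&=-q^{\frac1{12}}X_1.
\end{align*}
The $k_1$-sum is taken from the first row for $\e=1$ and from the second for $\e=-1$. The $k_2$-sum is taken from the same row if $\ell_1=0$ and from the other row if $\ell_1=1$. Adding the two products gives the term containing $Z_{\bm\ell}$.
\end{proof}

\subsection{Modular properties}
Define
\begin{gather*}
H(w_1,w_2):=4\det(\bm f(w_1),\bm f(w_2))+\det(\bm g(w_1),\bm g(w_2)),\\
H_\tau(w_1,w_2):=\left(1-\tfrac{\pi i}6(w_2-\tau)E_2(\tau)\right)H(w_1,w_2),\qquad
\wh\Phi(\tau,w):=\frac1\pi I_3[H_\tau](\tau,w).
\end{gather*}
The function $H$, which is $4f_0+g_0$ in the notation of \cite{BKMN}, clearly vanishes on the diagonal.

\begin{prop}\label{prop:Bint}
We have $\Phi(\tau)=\frac1\pi I_3[H_\tau](\tau)=\lim_{w\to\tau+i\infty}\wh\Phi(\tau,w)$.
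\end{prop}

\begin{proof}
For $\alpha=\alpha_{-1},\alpha_1,\alpha_0,\beta$, the coordinates $(u_\alpha,v_\alpha)$ are
\[
\sqrt3\,(n_-,n_+),\qquad\sqrt3\,(n_+,-n_-),\qquad\sqrt{\tfrac32}\,(a,b),\qquad\sqrt{\tfrac32}\,(b,-a).
\]
Since $S_j=\sigma_{\alpha_j}-\sigma_\beta$ by Lemma \ref{lem:sign}, equation \eqref{eq:r} gives
\[
\tfrac94\Phi=\Sigma=\sum_{\alpha\in\Delta_+}\pm\sum_{\bm n}\e\,P\left(v_\alpha^2\right)\sigma_\alpha\,q^Q,
\]
with the plus sign for $\alpha_{\pm1}$ and the minus sign for $\alpha_0$ and $\beta$. By \eqref{eq:cosets}, each of $\alpha_{\pm1}$ contributes $6\det(\bm f(w_1),\bm f(w_2))$ to
\[
\sum_{\alpha\in\Delta_+}\pm\sum_{\bm n}2\e\,u_\alpha v_\alpha\,q_1^{u_\alpha^2}q_2^{v_\alpha^2},
\]
while $\alpha_0$ and $\beta$ together contribute $3\det(\bm g(w_1),\bm g(w_2))$. This sum is therefore $3H$, and Lemma \ref{lem:sign} yields $\frac94\Phi=3I_1[P(D_2)H](\tau)$. In other words,
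\[
\Phi(\tau)=4I_1[D_2H](\tau)-\tfrac16E_2(\tau)I_1[H](\tau).
\]
The claim follows from Lemma \ref{lem:I} (1) and $I_1[H]=I_3[i(w_2-\tau)H]$.
\end{proof}

\begin{prop}\label{prop:Bmod}
For $M=\pmat{*&*\\c&d}\in\SL_2(\Z)$, we have $\wh\Phi(M\tau,Mw)=\nu_\eta(M)^{10}(c\tau+d)^3\,\wh\Phi(\tau,w)$.
\end{prop}

\begin{proof}
Translating $\tau$, $w_1$, and $w_2$ by $1$ multiplies $H_\tau$ by $e^{\frac{5\pi i}6}$. Inverting them multiplies $H$ by $-i\,w_1^{\frac32}w_2^{\frac32}$ by \eqref{eq:inv}, and it multiplies the other factor of $H_\tau$ by $\frac\tau{w_2}$ by \eqref{eq:E2}. Hence
\[
H_{-\frac1\tau}\left(-\tfrac1{w_1},-\tfrac1{w_2}\right)=-i\tau\,w_1^{\frac32}w_2^{\frac12}H_\tau(w_1,w_2).
\]
Lemma \ref{lem:I} (2) now gives the claim for both generators.
\end{proof}

The other rank two terms in Proposition \ref{prop:B} are the products $\phi_r\phi_s$ with $r,s\in\{1,2\}$. Lemma \ref{lem:sign} with $\varphi=\frac\pi2$ shows that $\phi_r\phi_s$ is the limit as $w\to\tau+i\infty$ of
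\[
\wh\Pi_{r,s}(\tau,w):=6I_1[f_r(w_1)f_s(w_2)+f_s(w_1)f_r(w_2)](\tau,w),
\]
where $\bm f=(f_1,f_2)^T$. By Lemma \ref{lem:I} (2) and \eqref{eq:inv}, the matrix $\wh\Pi$ transforms with weight one:
\[
\wh\Pi_{r,s}(\tau+1,w+1)=e^{\frac{\pi i(r^2+s^2)}6}\wh\Pi_{r,s}(\tau,w),\qquad
\wh\Pi\left(-\tfrac1\tau,-\tfrac1w\right)=i\tau\,U\wh\Pi(\tau,w)U.
\]
This completes the proof of Theorem \ref{thm:main}.

\section{Conclusion and further questions}\label{sec:end}

The residue formula accounts for each kind of term in the two characters. The series $\Psi$ and $\Phi$ come from the points where all polar divisors meet, and the accompanying rank one terms come from those points whose heights lie on a wall. The products of rank one functions in type $B_2$ come from the half-periods, where only two divisors cross.

Identity \eqref{eq:weyl} holds for every root system. For $G_2$ the polar divisors also meet at $3$-torsion points, and in higher rank the signs must be averaged along faces of every dimension. We have not worked out these cases. It would be interesting to do so and to combine the resulting formulas with the completions of \cite{BKMN2}.

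\end{document}
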